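\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\prelie}{\operatorname{PreLie}}
\newcommand{\lie}{\operatorname{Lie}}
\newcommand{\dend}{\operatorname{Dend}}
\newcommand{\ncsf}{\mathbf{Sym}}
\newcommand{\fqsym}{\mathbf{FQSym}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\pl}{\curvearrowleft}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\ca}{\mathbf{ca}}
\newcommand{\Lnr}{\mathtt{Lnr}}
\newcommand{\Crl}{\mathtt{Crl}}
\newcommand{\Frk}{\mathtt{Frk}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\xD}{\mathscr{D}}
\newcommand{\xE}{\mathscr{E}}
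\newcommand{\xF}{\mathscr{F}}
\newcommand{\xX}{\mathscr{X}}
\newcommand{\xY}{\mathscr{Y}}
\newcommand{\xZ}{\mathscr{Z}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\begin{trivlist}\item{\bf Proof.}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{Lie elements in the dendriform algebra\\ and flows on rooted trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lie elements of the free dendriform algebra on one generator are shown
to be exactly the Pre-Lie elements, with an explicit inverse map and an
integral version valid over every commutative ring. This determines all the
Lie idempotents in the Loday--Ronco algebra. Chapoton's description of the
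dendriform image of the series of flows is then extended to arbitrary vertex
weights. All the conjectures of his article are proved, including those on
two families of Lie idempotents, and his question on the zeroes of flow
polynomials is answered negatively.
\end{abstract}

\section*{Introduction}

The spaces studied in this article fit into the following diagram.
\[
\begin{array}{ccccc}
\ncsf & \longrightarrow & \dend & \longrightarrow & \fqsym\\
\uparrow && \uparrow && \uparrow\\
\ncsf\cap\lie & \longrightarrow & \dend\cap\lie & \longrightarrow & \lie\\
&& \phantom{\phi}\uparrow\phi &&\\
&& \prelie &&
\end{array}
\]
Here $\fqsym$ is the sum of the group rings of the symmetric groups, and
$\lie$ is its subspace of Lie polynomials. The subalgebra $\dend$ is the free
dendriform algebra on one generator \cite{LR}, and $\ncsf$ is the sum of the
descent algebras \cite{ncsf}. The free Pre-Lie algebra $\prelie$ has a basis
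of rooted trees \cite{CL}, and it embeds by $\phi$ in $\dend\cap\lie$
\cite{CHNT}.

The main theorem of Chapoton's article \cite{Ch} computes the images by
$\phi$ of two series $\xD_t$ and $\xE_t$ that count flows on rooted trees. It
recovers the Narayana idempotents of Menous, Novelli and Thibon \cite{MNT13},
and leads to a second family of Lie idempotents. That article also states the
conjecture that $\phi$ maps \emph{onto} $\dend\cap\lie$, together with
several conjectures about flows.

Our first result (Theorem \ref{iso}) proves this conjecture in a stronger
form. The elements $\phi(T)/\aut(T)$ have integer coefficients, and they form
a basis of $\dend\cap\lie$ over every commutative ring. The coordinate of an
element on a tree $T$ is the sum of its coefficients over the linear
extensions of $T$. With results of Foissy and Ronco, this classifies the Lie
idempotents that belong to $\dend$ (Theorem \ref{classif}).

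Our second result (Theorem \ref{product}) extends the main theorem of
\cite{Ch} to flows with an arbitrary weight for each number of inputs at a
vertex. The dendriform coefficients are still products, whose factors are now
read from one series in two variables. We deduce the conjectures of \cite{Ch}
on the series $\xF_t$, $\xY$ and $\sZ$ (Theorems \ref{thF} and \ref{thZ}).
The two conjectural families of Lie idempotents therefore exist. Finally, we
prove the conjectured formula for forks, and show that flow polynomials can
have non-real zeroes (Theorem \ref{zeroes}).

Let us describe the closest earlier work. Foissy, Menous, Novelli and Thibon
\cite{FMNT} expanded the Narayana idempotents in a basis of the Lie module,
and left a conjecture on the Lie elements of $\dend$. The last three authors
\cite{MNT24} introduced general weights through a Birkhoff factorisation.
They proved that the resulting analogue of $\xD$ gives Lie idempotents, and
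wrote its ribbon coefficients as iterated Rota--Baxter projections. What is
added here is the closed product form and its two-point version. They also
used linear extensions to expand elements of $\ncsf$ on trees. Our spaces
occur as well in \'Ecalle's flexion calculus, and his preprint \cite{Ec}
announces dimension formulas for a filtration by degree of alternality. The
rational case of Theorem \ref{iso} may thus overlap with that work, which is
not used here. We know of no earlier version over $\ZZ$ or in positive
characteristic.

\section{Words, dendriform series and rooted trees}

\subsection{Notations for words}

A \textbf{word} $w$ is a finite sequence of distinct positive integers. Its
length is $|w|$ and its reversal is $\widetilde w$. Words that are
concatenated or shuffled are always assumed to have no common letter. In
expressions such as $um$ or $umv$, the letter $m$ is greater than all the
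others.

The \textbf{shape} of a word is a planar binary tree: the shape of $umv$ has
the shapes of $u$ and $v$ as left and right subtrees. Equivalently, it
records the position of the greatest letter in every factor. The shape of $w$
thus determines the shapes of $\widetilde w$ and of the factors of $w$.

The \textbf{canopy} $\eps(w)$ of a non-empty word is the sequence of $|w|-1$
signs with $\oplus$ at each ascent and $\ominus$ at each descent. The
\textbf{full canopy} is ${\ominus}\eps(w){\oplus}$. The number of descents is
$\des(w)$.

\begin{lemma}\label{shuffle}
The shuffle product $\sh$ satisfies
\begin{align}
(u\sh v)\,m&=\sum_{v=v'v''}(-1)^{|v''|}\;v'\sh(u\,m\,\widetilde{v''}),
\label{sh1}\\
u\,m\,v&=\sum_{v=v'v''}(-1)^{|v'|}\,
\big((u\sh\widetilde{v'})\,m\big)\sh v''.\label{sh2}
\end{align}
\end{lemma}
\begin{proof}
Expand the right-hand sides by
$x\sh(ymz)=\sum_{x=x'x''}(x'\sh y)\,m\,(x''\sh z)$. Then use the antipode
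identities
\[
\sum_{x=x'x''}(-1)^{|x''|}x'\sh\widetilde{x''}
=\sum_{x=x'x''}(-1)^{|x'|}\widetilde{x'}\sh x''=0\qquad(x\neq\emptyset).
\]
A single term remains in each case, and it is the left-hand side.
\end{proof}

\subsection{The dendriform algebra}

Let $R$ be a commutative ring. A \textbf{series} is a function $f$ from words
to $R$ that depends only on the relative order of the letters. It is extended
linearly to sums of words. Its component of degree $n$ is
$f^{(n)}=\sum_{w\in\sym_n}f(w)\,w\in R[\sym_n]$. Graded spaces and their
completions will have the same name.

The product of $\fqsym$ is $(f*g)(w)=\sum_{w=uv}f(u)g(v)$. The products
$f\prec g$ and $f\succ g$ keep the terms where the greatest letter is in $u$,
respectively in $v$. The operations $f\succ M\prec g$ make the series $M$
without constant term a bimodule over $\fqsym$. With $df=f-f(\emptyset)$, one
has
\begin{equation}\label{leibniz}
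d(f*g)=df\prec g+f\succ dg.
\end{equation}
We write $M\pl f=f\succ M-M\prec f$. Let $\sa$ be the series equal to $1$ on
one-letter words and to $0$ elsewhere, so that
$(f\succ\sa\prec g)(umv)=f(u)g(v)$.

A series is in $\dend$ if it depends only on the shape, and in $\ncsf$ if it
depends only on the canopy. The part $\dend_+$ of positive degree is the free
dendriform algebra on $\sa$.

A series is in $\lie$ if $f(\emptyset)=0$ and $f(u\sh v)=0$ for all non-empty
$u,v$. Over a $\QQ$-algebra, Ree's criterion says that this holds exactly
when all the $f^{(n)}$ are Lie polynomials \cite{Re}. A series is
\textbf{multiplicative} if $g(\emptyset)=1$ and $g(u\sh v)=g(u)g(v)$. Such
series form a group under $*$, with $g^{-1}(v)=(-1)^{|v|}g(\widetilde v)$.

The group ring of $\sym_n$ acts on monomials of degree $n$ by permuting
positions. A \textbf{Lie idempotent} is an element that acts as a projector
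onto Lie polynomials. The product $*$ acts as convolution, so a product of
two elements of positive degree kills Lie polynomials. The Dynkin element
$\Psi_n=[\dots[1,2],\dots,n]$ acts on them as the scalar $n$ \cite{Re}.

\begin{lemma}\label{idem}
Over a $\QQ$-algebra, every $f\in\ncsf\cap\lie$ of degree $n$ satisfies
$f\cdot f=n\,f(12\dots n)\,f$ in the group ring.
\end{lemma}
\begin{proof}
By \cite{ncsf}, $\ncsf\cap\lie$ is the Lie algebra generated by the $\Psi_k$.
Commutators vanish at $12\dots n$ and kill Lie polynomials. Hence $f$ acts on
Lie polynomials as $f(12\dots n)\Psi_n$ does.
\end{proof}

\subsection{Notations for rooted trees}

Let $\HH$ be the polynomial ring over $\ZZ$ on unlabelled rooted trees. Its
monomials are the forests. The linear map $B_+$ grafts a forest on a new
root, and $\bullet=B_+(1)$. The subtree of $T$ with root $v$ is $T_v$. The
linear trees, corollas and forks are
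\[
\Lnr_n=B_+^n(1),\qquad \Crl_n=B_+(\bullet^n),\qquad
\Frk_{i,j}=B_+^i(\bullet^j).
\]

Over a $\QQ$-algebra, elements of $\prelie$ are written
$\xX=\sum_T\xX_T\,T/\aut(T)$. With this normalisation, the grafting product is
\begin{equation}\label{graft}
(\xX\pl\xX')_T=\sum_{v\text{ not the root}}\xX_{T\setminus T_v}\,\xX'_{T_v}.
\end{equation}
The map $\phi$ is the morphism for $\pl$ that sends $\bullet$ to $\sa$. For
example, $\phi(\Lnr_n)=\Psi_n$. The composition $\xX\circ\xX'$ is the image
of $\xX$ by the Pre-Lie endomorphism $\bullet\mapsto\xX'$. It corresponds by
$\phi$ to substitution for $\sa$ in $\dend$.

\section{Lie elements in the dendriform algebra}

\subsection{From words to forests}

A \textbf{decreasing forest} is a rooted forest whose vertices are distinct
positive integers, each one smaller than its parent. Let $\LL(F)$ be the sum
of its \textbf{linear extensions}, namely the words on its vertices in which
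every vertex comes before its parent. One has
\begin{equation}\label{ext}
\LL(F\sqcup F')=\LL(F)\sh\LL(F'),\qquad \LL(T)=\LL(F)\,m,
\end{equation}
where $T$ is obtained by grafting $F$ on a root $m$. The next lemma is known,
see \cite{FU}.

\begin{lemma}\label{basis}
The elements $\LL(F)$, for the decreasing forests on a finite set $I$, form a
$\ZZ$-basis of the span of the words with set of letters $I$.
\end{lemma}
\begin{proof}
They span by \eqref{sh2}, \eqref{ext} and induction on $\#I$. There are
$(\#I)!$ of them, as each vertex chooses a greater parent or no parent.
\end{proof}

One can therefore define a linear map $\pi$ from words to $\HH$ by sending
$\LL(F)$ to the unlabelled forest underlying $F$.

\begin{lemma}\label{pi}
One has $\pi(u\sh v)=\pi(u)\pi(v)$, $\pi(um)=B_+\pi(u)$ and
\begin{equation}\label{recpi}
\pi(umv)=\sum_{v=v'v''}(-1)^{|v'|}\,
B_+\big(\pi(u)\pi(\widetilde{v'})\big)\,\pi(v'').
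\end{equation}
Moreover, $\pi(w)$ depends only on the shape of $w$.
\end{lemma}
\begin{proof}
The first two identities hold on the basis by \eqref{ext}. The third one then
follows from \eqref{sh2}, and it gives the last statement by induction on the
length.
\end{proof}

\subsection{Balanced series}

Let us call a homogeneous series $f$ \textbf{balanced} if $f(u\sh v)$ depends
only on the shape of $u$ and the shape of $v$, empty words being allowed.
Homogeneous elements of $\dend\cap\lie$ are obviously balanced. The larger
class has the advantage of being stable under two operations that lower the
degree.

\begin{lemma}\label{stable}
Let $f$ be balanced. Then the following series are balanced:
\begin{itemize}
\item[(a)] the series $w\mapsto f(wm)$;
\item[(b)] for every shape $\tau$, the series $f_\tau:u\mapsto f(u\sh v)$,
where $v$ is any word of shape $\tau$ disjoint from $u$.
\end{itemize}
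\end{lemma}
\begin{proof}
For (a), apply $f$ to \eqref{sh1}. In each term, the shapes of $v'$ and of
$um\widetilde{v''}$ are determined by those of $u$ and $v$.

For (b), one has $f_\tau(u_1\sh u_2)=f(u_1\sh(u_2\sh v))$. Expanding the
inner shuffle shows that this value is unchanged when $u_1$ is replaced by
any word of the same shape disjoint from $u_2$ and $v$. The same holds for
$u_2$. Given two pairs $(u_1,u_2)$ with the same shapes, choose a third such
pair on new letters, and $v$ on further new letters. Two replacements lead
from either given pair to the third one.
\end{proof}

\begin{proposition}\label{key}
If $f$ is balanced, then $f(\LL(F))$ depends only on the unlabelled forest
underlying $F$.
\end{proposition}
\begin{proof}
We use induction on the degree, the degree $0$ being trivial. If $F$ is a
tree, the statement follows from \eqref{ext} and Lemma \ref{stable}(a).

Otherwise $F=F_1\sqcup F_2$ with both parts non-empty. Then $f(\LL(F))$ is
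the sum, over the linear extensions $v$ of $F_2$, of $f_{\tau}(\LL(F_1))$,
where $\tau$ is the shape of $v$. By Lemma \ref{stable}(b) and induction, it
is unchanged when $F_1$ receives another decreasing labelling disjoint from
$F_2$. The same holds with $F_1$ and $F_2$ exchanged. Any two labellings of
$F$ can be compared in this way with a third one that uses new letters.
\end{proof}

\subsection{The isomorphism}

A function $\lambda$ from rooted trees to $R$ is extended to a linear form on
$\HH$ by letting it vanish on the forests that are not trees.

\begin{theorem}\label{iso}
Over every commutative ring $R$, the map $\lambda\mapsto\lambda\circ\pi$ is a
bijection from functions on rooted trees to series in $\dend\cap\lie$. Its
inverse is given by
\begin{equation}\label{inverse}
\lambda(T)=f(\LL(T)),
\end{equation}
for any decreasing labelling of $T$. If $R$ is a $\QQ$-algebra and
$\lambda(T)=\xX_T$, then $\lambda\circ\pi=\phi(\xX)$.

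In particular, $\phi$ is an isomorphism from $\prelie$ to $\dend\cap\lie$
over $\QQ$. The elements $\phi(T)/\aut(T)$ have integer coefficients, and
form a basis of $\dend\cap\lie$ over every $R$.
\end{theorem}
\begin{proof}
By Lemma \ref{pi}, $\lambda\circ\pi$ is in $\dend\cap\lie$, and its value on
$\LL(T)$ is $\lambda(T)$. Conversely, let $f$ be in $\dend\cap\lie$. By
Proposition \ref{key}, formula \eqref{inverse} defines a function on
unlabelled trees. By \eqref{ext}, $f$ vanishes on $\LL(F)$ when $F$ is not a
tree. Hence $f$ and $\lambda\circ\pi$ agree on the basis of Lemma
\ref{basis}.

It remains to show that, over a $\QQ$-algebra, the bijection is a morphism
for $\pl$, since it sends $\bullet$ to $\sa$. Let $f$ and $f'$ correspond to
$\xX$ and $\xX'$. The series $f\pl f'$ is in $\dend$. It is also in $\lie$:
its component of degree $n$ is the sum of the brackets $[f'_I,f_J]$ over
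$I\sqcup J=\{1,\dots,n\}$ with $n\in J$, where the index gives the set of
letters.

Every linear extension of a tree $T$ ends with its greatest letter, so
$f\prec f'$ vanishes on $\LL(T)$. Therefore
\[
(f\pl f')(\LL(T))=\sum_I f'(\LL(T|_I))\,f(\LL(T\setminus I)),
\]
where $I$ runs over the sets of non-root vertices that contain the children
of each of their elements. As $f'$ is in $\lie$, only the sets $I=T_v$
contribute. This gives \eqref{graft}.
\end{proof}

\begin{remark}\rm
The proof applies unchanged if letters and vertices carry colours, and shapes
record the sequence of colours. The theorem thus holds with any number of
generators.
\end{remark}

\subsection{Lie idempotents in $\dend$}

In this subsection, which is not needed later, $R=\QQ$. Let $\mathfrak p$ be
the space of primitive elements of the Hopf algebra $\dend$. We use two known
facts.
\begin{itemize}
\item The space $\mathfrak p$ is stable under $\pl$. It is the free brace
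algebra on $\sa$ \cite{Ro}, and hence a free Pre-Lie algebra on homogeneous
generators \cite{Fo10}.
\item One has $\mathfrak p\cap\dend_+^2=[\mathfrak p,\mathfrak p]$, where
$\dend_+^2=\dend_+*\dend_+$. This holds for every graded connected free and
cofree Hopf algebra in characteristic zero \cite[\S2]{Fo12}.
\end{itemize}

\begin{theorem}\label{classif}
The Lie idempotents of $\QQ[\sym_n]$ that belong to $\dend$ are exactly the
elements $\phi(\frac1n\Lnr_n+\xX)$, where $\xX$ is of degree $n$ in
$[\prelie,\prelie]$.
\end{theorem}
\begin{proof}
An element $f$ is a Lie idempotent if and only if $f-\Psi_n/n$ is in $\lie$
and kills Lie polynomials. Let us show that the elements of degree $n$ of
$\dend$ that kill Lie polynomials are those of $\dend_+^2$.

One inclusion has already been noted. For the other, if
$g=g_1\succ\sa\prec g_2$, then
\[
f\succ\sa\prec g=(f\succ\sa)*g-\big((f\succ\sa)*g_1\big)\succ\sa\prec g_2.
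\]
By induction on the degree of $g$, every element is congruent modulo
$\dend_+^2$ to some $h\succ\sa$. The only monomial of
$[x_1,[x_2,\dots,[x_{n-1},x_n]]]$ that ends with $x_n$ is $x_1\cdots x_n$.
All the permutations in $h\succ\sa$ fix $n$, so $h\succ\sa$ kills this
bracket only if $h=0$.

By Theorem \ref{iso}, it remains to prove that
$\mathfrak g=\phi(\prelie)$ satisfies
$\mathfrak g\cap\dend_+^2=[\mathfrak g,\mathfrak g]$. One can take $\sa$ as
one of the free Pre-Lie generators of $\mathfrak p$. Sending the others to
zero defines a Pre-Lie retraction $r:\mathfrak p\to\mathfrak g$. An element
$f$ of $\mathfrak g\cap\dend_+^2$ lies in $[\mathfrak p,\mathfrak p]$, so
$f=r(f)$ lies in $[\mathfrak g,\mathfrak g]$. The converse inclusion is clear.
\end{proof}

\subsection{Series defined by a recursion}

Let $K$ be a linear endomorphism of a commutative $\QQ$-algebra. There is a
unique ring morphism $\chi$ from $\HH$ to this algebra such that
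$\chi(B_+F)=K\chi(F)$. The \textbf{series attached to $K$} are defined by
\[
\xE_T=\chi(T),\qquad \xD_{B_+F}=\chi(F),\qquad g=\chi\circ\pi,\qquad
\sE=\phi(\xE),\qquad \sD=\phi(\xD).
\]

\begin{proposition}\label{rec}
The series $g$ is multiplicative, belongs to $\dend$ and satisfies
$g(wm)=Kg(w)$. With $K$ acting on coefficients, one has
\[
\sD=g\succ\sa\prec g^{-1},\qquad \sE=K\sD,\qquad dg=\sE\prec g,\qquad
d(g^{-1})=-g^{-1}\succ\sE.
\]
\end{proposition}
\begin{proof}
The first sentence follows from Lemma \ref{pi}. Only the term
$v''=\emptyset$ of \eqref{recpi} contains trees. Theorem \ref{iso} therefore
gives $\sD(umv)=g(u)g^{-1}(v)$ and $\sE=K\sD$. Applying $\chi$ to
\eqref{recpi} gives $dg=\sE\prec g$. The last equation follows by
\eqref{leibniz}.
\end{proof}

\section{Weighted flows}

\subsection{Definition}

The following is equivalent to the definition in \cite{Ch}. A \textbf{flow}
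on $T$ assigns an integer $x_v\geq-1$ to every vertex, in such a way that all
the \textbf{rates} $r_v=\sum_{w\in T_v}x_w$ are non-negative. The vertex $v$
is an \textbf{output} if $x_v=-1$, and has $x_v$ \textbf{inputs} otherwise.
The \textbf{exit rate} is the rate of the root. A flow is \textbf{closed} if
its exit rate is $0$, \textbf{small} if $x_v=0$ at the root, and
\textbf{connected} if $r_v>0$ at all the other vertices.

Give the weight $b$ to each output, the weight $\alpha_j$ to each vertex with
$j$ inputs, and the weight $t^r$ to the exit rate $r$. Let
$\alpha(t)=\sum_j\alpha_jt^j$. Decomposition at the root shows that the
generating series of flows is the series $\xE$ attached to
\begin{equation}\label{Kt}
Kf=\alpha(t)f+b\,\frac{f-f(0)}{t}.
\end{equation}
The series $\xD$ counts small flows, with no weight on the root. The case of
\cite{Ch} is $\alpha=1/(1-t)$.

All the coefficients are polynomial in $b$, so one may assume that $b$ is
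invertible. Then $y=t/(b+t\alpha(t))$ is a new coordinate. Defining $\ell$ by
$\ell(y)=\alpha(t)$, one gets
\begin{equation}\label{Ky}
Kf=\frac{f-f(0)}{y}+f(0)\,\ell(y).
\end{equation}

From now on, $R$ is a $\QQ$-algebra and $\ell\in R[[y]]$ is arbitrary. The
series attached to \eqref{Ky} are denoted by $g_y$, $\sD_y$ and $\sE_y$. As
in \cite{Ch}, $\sD$ and $\sE$ stand for the values at $0$.

\subsection{Product formulas for the coefficients}

Let $\delta(x,y)=(\ell(y)-\ell(x))/(y-x)$, and define
\[
c(y)=\frac1{1-y\ell(y)}=\sum_{q\geq0}c_qy^q,\qquad
\beta(x,y)=\frac{\delta}{1+xy\,\delta}
=\sum_{p,q\geq1}\beta_{p,q}\,x^{p-1}y^{q-1}.
\]
Every sequence of signs has a unique factorisation as below, with
$p,q,k\geq0$ and $p_i,q_i\geq1$. Its weight is
\[
\omega\big({\oplus}^{q}\;{\ominus}^{p_1}{\oplus}^{q_1}\cdots
{\ominus}^{p_k}{\oplus}^{q_k}\;{\ominus}^{p}\big)
=c_q\;\beta_{p_1,q_1}\cdots\beta_{p_k,q_k}\;c_p.
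\]
Since $c_0=1$, one has
\begin{equation}\label{split}
\omega(\eta\,{\oplus}{\ominus}\,\eta')
=\omega(\eta\,{\oplus})\,\omega({\ominus}\,\eta').
\end{equation}
Let us introduce two series of $\ncsf$, without constant term:
\begin{align*}
S_y(w)&=(-1)^{\des(w)}\sum_{j\geq0}
\omega\big(\eps(w)\,{\oplus}^{j+1}\big)\,y^j,\\
S_{x,y}(w)&=(-1)^{\des(w)}\sum_{i,j\geq0}
\omega\big({\ominus}^{i+1}\eps(w)\,{\oplus}^{j+1}\big)\,x^iy^j.
\end{align*}

\begin{theorem}\label{product}
One has
\begin{equation}\label{main}
g_y=1+\frac{S_y}{c(y)},\qquad
g_x^{-1}*g_y=1+(y-x)(1+xy\,\delta)\,S_{x,y}.
\end{equation}
The dendriform images of the series of weighted flows are given by
$\sD_y(umv)=(-1)^{|v|}g_y(u)g_y(\widetilde v)$ and $\sE_y=K\sD_y$. At $y=0$,
there holds
\begin{equation}\label{D0}
\sD(w)=(-1)^{\des(w)}\,\omega(\eps(w)).
\end{equation}
\end{theorem}
\begin{proof}
Let $G_{x,y}=g_x^{-1}*g_y$ and $\rho=(y-x)(1+xy\delta)$. Let
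$\mu(y)=\ell(y)-1/y$. Then
\[
Kf=\frac fy+\mu(y)f(0),\qquad \mu(y)=\frac{-1}{y\,c(y)},\qquad
\mu(y)-\mu(x)=\frac{\rho}{xy}.
\]
By Proposition \ref{rec} and \eqref{leibniz}, one has
$dG_{x,y}=g_x^{-1}\succ(\sE_y-\sE_x)\prec g_y$ and $dg_y=\sE_y\prec g_y$.
Substituting $\sE_y=\sD_y/y+\mu(y)\sD$, one obtains
\begin{align*}
dG_{x,y}&=\frac1y\,G_{x,y}\succ\sa-\frac1x\,\sa\prec G_{x,y}
+\frac{\rho}{xy}\,G_{x,0}\succ\sa\prec G_{0,y},\\
dg_y&=\frac1y\,g_y\succ\sa-\frac1{y\,c(y)}\,g_0\succ\sa\prec G_{0,y}.
\end{align*}

We prove \eqref{main} on a non-empty word $w$ by induction on its length. For
shorter non-empty words $u$ and $v$, the induction hypothesis gives in
particular $G_{x,0}(u)=-xS_{x,0}(u)$, $G_{0,y}(v)=yS_{0,y}(v)$ and
$g_0(u)=S_0(u)$. The two equations above then give the following values.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
w&\eps(w)&G_{x,y}(w)&c(y)\,g_y(w)\\ \hline
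m&\emptyset&\rho\,\beta(x,y)&(c(y)-1)/y\\
um&\eps(u){\oplus}&\rho\,(S_{x,y}(u)-S_{x,0}(u))/y&(S_y(u)-S_0(u))/y\\
mv&{\ominus}\eps(v)&-\rho\,(S_{x,y}(v)-S_{0,y}(v))/x&-S_{0,y}(v)\\
umv&\eps(u){\oplus}{\ominus}\eps(v)&-\rho\,S_{x,0}(u)S_{0,y}(v)
&-S_0(u)S_{0,y}(v)
\end{array}
\]
In each row, the last two entries are $\rho S_{x,y}(w)$ and $S_y(w)$. This
follows from the definitions in the first three rows, and from \eqref{split}
in the last one.

The formulas for $\sD_y$ and $\sE_y$ are those of Proposition \ref{rec}.
Since $\beta_{p,q}=\beta_{q,p}$, the weight $\omega$ is unchanged when a
sequence is reversed and its signs are exchanged. For non-empty $v$, this gives
$(-1)^{|v|}g_0(\widetilde v)=(-1)^{\des(v)+1}\omega({\ominus}\eps(v))$.
Formula \eqref{D0} follows by \eqref{split}.
\end{proof}

\begin{corollary}\label{lieS}
For every $\ell$, the series $\sD$ and $S_{x,x}$ are in $\ncsf\cap\lie$.
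Their components therefore satisfy the identity of Lemma \ref{idem}.
\end{corollary}
\begin{proof}
For $\sD=\phi(\xD)$, use \eqref{D0}. The series $G_{x,y}$ is multiplicative
and $G_{x,x}=1$, so $\partial_yG_{x,y}|_{y=x}$ vanishes on shuffles of
non-empty words. By \eqref{main}, this derivative is
$(1+x^2\ell'(x))S_{x,x}$.
\end{proof}

The series $G_{x,y}$ has its own description on trees.

\begin{lemma}\label{recentre}
The series $g_x^{-1}*g_y$ is the multiplicative series attached to the
operator $f\mapsto Kf-(Kf)|_{y=x}$ on $R[[x,y]]$, where $K$ acts on the
variable $y$.
\end{lemma}
\begin{proof}
From $g_y(wm)=Kg_y(w)$, one gets $G_{x,y}(wm)=KG_{x,y}(w)+g_x^{-1}(wm)$. The
last term does not depend on $y$, and the sum vanishes at $y=x$. Hence this
term is $-(KG_{x,y}(w))|_{y=x}$. By \eqref{ext}, the two multiplicative
series of the statement agree on every $\LL(F)$.
\end{proof}

\subsection{The Narayana case}\label{nara}

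Let $\alpha=1/(1-t)$. Following \cite{Ch}, let $\ca_{n,t}$ be the generating
function of flows on $\Lnr_n$, and let $\ca_n=\ca_{n,0}$ be the Narayana
polynomial. The series $P=\sum_{n\geq1}\ca_ny^n$ is the solution of
$P=y(1+P)(1+bP)$.

Here $y=(\ell-1)/(\ell(\ell-1+b))$, so that $\ell=1+bP$ and $c=1+P$. From
$1/y=1/P+1+b+bP$, one gets
\[
\frac1\delta=xy\Big(\frac1{bP(x)P(y)}-1\Big),\qquad\text{hence}\qquad
\beta_{p,q}=b\,\ca_p\,\ca_q.
\]
As $\LL(\Lnr_n)=12\dots n$, Theorem \ref{product} also gives
\begin{equation}\label{cat}
\sum_{j\geq0}\ca_{n+j}\,y^j=c(y)\,\ca_{n,t}.
\end{equation}
Substituting these values in Theorem \ref{product} gives back the products of
Narayana factors found in \cite{Ch}.

\section{The series $\xF_t$, $\xY$ and $\sZ$}

In this section and the next one, flows have the weights of \S\ref{nara}.
Unless otherwise stated, $K$ is the operator \eqref{Kt} with
$\alpha=1/(1-t)$, and its series are indexed by $t$.

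\subsection{Description of $\xF_t$}

The series $\sF_t$ of \cite{Ch} takes the value
\[
\sF_t(w)=(-1)^{\des(w)}(1-t)\,b^{k-1}\,
\ca_{p_1,t}\,\ca_{q_1}\ca_{p_2}\cdots\ca_{p_k}\,\ca_{q_k,t}
\]
on a word with full canopy
${\ominus}^{p_1}{\oplus}^{q_1}\cdots{\ominus}^{p_k}{\oplus}^{q_k}$.

Let $v$ be a vertex of a tree $T$, with parent $v'$. Let $T\pl_v\bullet$ be
the tree obtained by adding a leaf on $v$. Let $A$ be the tree obtained from
$T$ by removing all the proper descendants of $v$, and let $A'$ be the
subtree of $T\pl_v\bullet$ with root $v$. The next statement gathers three
conjectures of \cite{Ch}.

\begin{theorem}\label{thF}
There exist $\xF_{T,t}\in\ZZ[b,1/(1-t)]$ such that
\begin{gather}
\xF_{T\pl_v\bullet,t}=\xF_{T\pl_{v'}\bullet,t}
+(1-t)\,\xF_{A,t}\,\xF_{A',t},\label{pull}\\
\xF_{\Lnr_n,t}=\ca_{n,t}\quad(n\geq1),\qquad
\xF_{\Crl_n,t}=\frac{b\,(-t)^{n-2}}{(1-t)^{n-1}}\quad(n\geq2).\notag
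\end{gather}
The series $\xF_t$ with these coefficients has image $\sF_t$ by $\phi$.
Moreover, $\sF_t^{(n)}\cdot\sF_t^{(n)}=n\,\ca_{n,t}\,\sF_t^{(n)}$.
\end{theorem}
\begin{proof}
Let $\tau$ be a second variable and $G=g_t^{-1}*g_\tau$. By \eqref{cat}, the
series $\sF_t$ is a scalar multiple of $S_{y,y}$. So is
$(1-t)\partial_\tau G|_{\tau=t}$, by \eqref{main}. Both take the value
$1/(1-t)$ on one-letter words, and therefore
\[
\sF_t=(1-t)\,\partial_\tau G|_{\tau=t}.
\]
By Corollary \ref{lieS} and Theorem \ref{iso}, one has $\sF_t=\phi(\xF_t)$
with $\xF_{T,t}=\sF_t(\LL(T))$. In particular,
$\xF_{\Lnr_n,t}=\sF_t(12\dots n)=\ca_{n,t}$, and Lemma \ref{idem} gives the
last assertion.

Let $\Gamma_F=G(\LL(F))$, so that
$\xF_{T,t}=(1-t)\partial_\tau\Gamma_T|_{\tau=t}$. By Lemma \ref{recentre},
$\Gamma$ is multiplicative on forests and
$\Gamma_{B_+F}=K\Gamma_F-(K\Gamma_F)|_{\tau=t}$, where $K$ acts on $\tau$.
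Put $z=1/(1-\tau)$ and $\zeta=1/(1-t)$. Then $\Gamma_\bullet=z-\zeta$. Since
$1/\tau=z/(z-1)$, every $\Gamma_F$ is in $\ZZ[b,\zeta,z]$. Hence $\xF_{T,t}$
is in $\ZZ[b,\zeta]$.

For corollas, one has
\[
K\Gamma_\bullet^n=(z+b/\tau)(z-\zeta)^n-b(1-\zeta)^n/\tau.
\]
If $n\geq2$, the derivative at $\tau=t$ is $b(1-\zeta)^n/t^2$. This gives the
stated value.

It remains to prove \eqref{pull}. A direct computation gives
\[
K(\Gamma_\bullet f)=\Gamma_\bullet\,Kf+b\,f(0)\,z.
\]
Write $T_v=B_+F$, apply this to $f=\Gamma_F$, and subtract the value at
$\tau=t$. One finds
\begin{equation}\label{local}
\Gamma_{A'}=\Gamma_\bullet\,Kf+b\,f(0)\,\Gamma_\bullet
=\Gamma_\bullet\Gamma_{T_v}+\nu\,\Gamma_\bullet,
\end{equation}
where $\nu$ does not depend on $\tau$. Differentiation at $\tau=t$ shows that
$\nu=(1-t)\xF_{A',t}$.

The trees $T\pl_v\bullet$, $T\pl_{v'}\bullet$ and $A$ differ only by the
forest grafted on $v'$ in place of $T_v$. This forest is respectively $A'$,
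$\bullet\,T_v$ and $\bullet$. The value of $\Gamma$ on the whole tree depends
linearly on its value on that forest, and $\nu$ is a scalar for this
dependence. Thus \eqref{local} gives
$\Gamma_{T\pl_v\bullet}=\Gamma_{T\pl_{v'}\bullet}+\nu\,\Gamma_A$, and
\eqref{pull} follows by differentiation.
\end{proof}

\subsection{The quotient $\xE\circ\xD^{-1}$ and the series $\sZ$}

A flow is \textbf{saturated} if it is closed and connected, and all the
non-leaf vertices are outputs. Let $\xE^s_T$ be the generating function of
saturated flows, and let $L(T)$ be the number of leaves of $T$. Let
\[
z_{p,q}=\sum_{k\geq0}\binom pk\binom qk b^{p+q+1-k}.
\]
The following statements were also conjectured in \cite{Ch}.

\begin{theorem}\label{thZ}
The series $\xY=\xE\circ\xD^{-1}$ has coefficients
$\xY_T=(-1)^{L(T)-1}\xE^s_T$, and can be written
$\xY=\bullet+b\,\bullet\pl\xZ$. On a word with full canopy
${\ominus}^{p_1}{\oplus}^{q_1}\cdots{\ominus}^{p_k}{\oplus}^{q_k}$, the
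series $\sZ=\phi(\xZ)$ takes the value
\[
\sZ(w)=\frac1b\prod_{i=1}^k(-1)^{p_i-1}z_{p_i-1,\,q_i-1}.
\]
Hence $\sZ$ is in $\ncsf$, and
$\sZ^{(n)}\cdot\sZ^{(n)}=n\,b^{n-1}\,\sZ^{(n)}$.
\end{theorem}
\begin{proof}
Let $\bar\chi$ and $\theta=\bar\chi\circ\pi$ be attached to the operator
\[
\bar Kf=b\,\frac{f-f(0)-tf'(0)}{t}-\frac{t}{1-t}\,f(0).
\]
One has $\bar\chi(\bullet)=-t/(1-t)$. For a non-empty forest $F$,
$\bar\chi(B_+F)$ is the part of positive degree in $t$ of $b\,\bar\chi(F)/t$.
Therefore $(-1)^{L(T)}\bar\chi(T)$ counts the flows with an output at every
non-leaf vertex and with all rates positive, the exit rate included.

Let us \emph{define} $\xZ$ by $\xZ_T=-[t]\bar\chi(T)$, where $[t]$ is the
coefficient of $t$. A saturated flow on a tree other than $\bullet$ has total
rate $1$ entering the root, so the root has only one child. It follows that
$\bullet+b\,\bullet\pl\xZ$ has coefficients $(-1)^{L(T)-1}\xE_T^s$. Since
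$[t]\bar\chi$ vanishes on forests that are not trees, Theorem \ref{iso} gives
$\theta=1-t\sZ+O(t^2)$.

\smallskip
We first show that $(\bullet+b\,\bullet\pl\xZ)\circ\xD=\xE$. For
$M\in\dend_+$ independent of $t$, consider the equation
\begin{equation}\label{star}
dh=\frac bt\,M\pl h+\Big(b\,M\pl W-\frac t{1-t}\,M\Big)\prec h,
\qquad W=-[t]h,\quad h(\emptyset)=1.
\end{equation}
It has at most one solution $h$, because its right-hand side in degree $n$
involves only components of $h$ of smaller degree.

One has $\theta\succ\sa\prec\theta^{-1}=\sa-t\,\sa\pl\sZ+O(t^2)$. The
equation $d\theta=\bar K(\theta\succ\sa\prec\theta^{-1})\prec\theta$ of
Proposition \ref{rec} is therefore \eqref{star} for $M=\sa$. By substitution,
$\theta\circ\sD$ is the solution for $M=\sD$.

Now let $h=g_0*g_t^{-1}$, and write $h=1-tW+O(t^2)$. Proposition \ref{rec}
gives
\[
dh=\sE\prec h-h\succ\sE_t,\qquad h\succ\sD_t=\sD\prec h,\qquad
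\sE_t=\Big(\frac1{1-t}+\frac bt\Big)\sD_t-\frac bt\,\sD.
\]
The second equation shows that $\sD_t=\sD+t\,\sD\pl W+O(t^2)$. The third one
then gives $\sE=\sD+b\,\sD\pl W$. Combining the three equations, one gets
\[
dh=\frac bt\,\sD\pl h+\Big(\sE-\sD-\frac t{1-t}\,\sD\Big)\prec h,
\]
which is \eqref{star} for $M=\sD$. Hence $h=\theta\circ\sD$ and
$W=\sZ\circ\sD$. This proves $\sE=(\sa+b\,\sa\pl\sZ)\circ\sD$, and $\phi$ is
injective.

\smallskip
To compute $\sZ$, put $t=by$ and use the operator \eqref{Ky} with
$\ell=-by/(1-by)$. For this operator, $\bar Kf=Kf-(Kf)(0)$. Lemma
\ref{recentre} at $x=0$ and Theorem \ref{product} give
$\theta=1+yS_{0,y}$, so that $\sZ=-S_{0,0}/b$. Here
\[
\beta(x,y)=\frac{-b}{(1-bx)(1-by)-bxy}
=-\sum_{k\geq0}\frac{b\,(bxy)^k}{(1-bx)^{k+1}(1-by)^{k+1}},
\]
and thus $\beta_{p,q}=-z_{p-1,q-1}$. Since $\des(w)=\sum_ip_i-1$, this is the
stated formula. The last assertion follows from Lemma \ref{idem}, as
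$\sZ(12\dots n)=z_{0,n-1}/b=b^{n-1}$.
\end{proof}

\section{Flow polynomials}

Let $\xE_T$ be the polynomial in $b$ that counts closed flows on $T$. Let
$\xF_T$ count connected flows with exit rate $1$. We use the coordinate
$s=t/(1-t)$, in which
\begin{equation}\label{Ks}
Kf=(1+s)\Big(f+b\,\frac{f-f(0)}s\Big).
\end{equation}

\subsection{Closed flows on forks}

This is the last remaining conjecture of \cite{Ch}.

\begin{proposition}
For $1\leq i\leq n$, the number of closed flows with $k$ outputs on
$\Frk_{i,n-i}$ is $\binom ik\binom nk-\binom{i+1}{k+1}\binom{n-1}{k-1}$.
\end{proposition}
\begin{proof}
Write $K^i\big((1+s)^{n-i}\big)=(1+s)\sum_{j,k\geq0}e_{j,k}\,s^jb^k$. We
claim that
\[
e_{j,k}=\binom ik\binom{n-1}{k+j}-\binom i{k+j+1}\binom{n-1}{k-1}.
\]
This is immediate for $i=1$. By \eqref{Ks}, passing from $(i,n)$ to
$(i+1,n+1)$ replaces $e_{j,k}$ by
$e_{j,k}+e_{j-1,k}+e_{j,k-1}+e_{j+1,k-1}$, where terms with a negative index
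are zero. Both products of binomial coefficients obey this recursion, by
Pascal's rule. Their difference vanishes for $j=-1$ and for $k=-1$, so the
claim follows. The required number is $e_{0,k}$. Adding
$\binom ik\binom{n-1}{k-1}$ to both products gives the stated form.
\end{proof}

\subsection{Non-real zeroes}

It is asked in \cite{Ch} whether $\xE_T$ and $\xF_T$ always have real zeroes.

\begin{theorem}\label{zeroes}
There are infinitely many trees $T$ for which $\xE_T$ has a non-real zero,
and infinitely many for which $\xF_T$ has a non-real zero.
\end{theorem}
\begin{proof}
By \eqref{Ks}, one has
\begin{equation}\label{K2}
(K^2f)(0)=(1+b)f(0)+b(2+b)\,[s]f+b^2\,[s^2]f.
\end{equation}
Let $f_p$ be a sequence of polynomials in $s$ and $b$. Suppose that, as
$p\to\infty$,
\begin{equation}\label{limit}
\frac{f_p(\sigma/p)}{N_p}\longrightarrow
\frac{e^{\gamma\sigma}-1}{\gamma\sigma}\,e^{\eta\gamma\sigma},
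\end{equation}
coefficientwise in $\sigma$ and locally uniformly for non-real $b$. Here
$N_p$, $\gamma$ and $\eta$ are rational functions of $b$ whose poles are
real, and $N_p$ and $\gamma$ have only real zeroes. Then \eqref{K2} gives
\[
\frac{(K^2f_p)(0)}{p^2N_p}\longrightarrow
\frac{b^2\gamma^2}{6}\,(3\eta^2+3\eta+1).
\]
The last factor vanishes for two non-real values of $\eta$. In both cases
below, $\eta$ is non-constant with real coefficients and takes these values,
necessarily at non-real points $b$. By Hurwitz's theorem, $(K^2f_p)(0)$ then
has a non-real zero for all large $p$.

For the first family, let $T=B_+^2(\Crl_p\,\Lnr_2^{\,p})$. Then
$\xE_T=(K^2f_p)(0)$, where
\[
f_p=K\big((1+s)^p\big)\,\big((1+s)(1+b+s)\big)^p.
\]
By \eqref{Ks}, the limit \eqref{limit} holds with $N_p=pb(1+b)^p$,
$\gamma=1$ and $\eta=1+1/(1+b)$.

For the second family, let $C_T$ count the connected flows with exit rate
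$r\geq1$, with weight $t^{r-1}$ instead of $t^r$. Then $\xF_T=C_T(0)$, and
decomposition at the root gives
\[
C_\bullet=1+s,\qquad C_{B_+(T)}=KC_T,\qquad
C_{B_+(T\,T')}=(b+s)\,C_T\,C_{T'}.
\]
Start from a tree with $p$ leaves in which every other vertex has two
children. Apply $B_+$ once, then $p$ times the operation
$T\mapsto B_+(T\,\Lnr_2)$, then $B_+$ twice. The resulting tree has
$\xF_T=(K^2f_p)(0)$, where
\[
f_p=K\big((b+s)^{p-1}(1+s)^p\big)\,\big((b+s)(1+s)(1+b+s)\big)^p.
\]
Now \eqref{limit} holds with $\gamma=1+1/b$, $N_p=p\gamma\,b^{2p}(1+b)^p$ and
$\eta=1+b/(1+b)^2$.
\end{proof}

For an explicit example, take $T=B_+^2(\Crl_{100}\,\Lnr_2^{\,50})$, which has
$203$ vertices. Formula \eqref{K2} gives $\xE_T=(1+b)^{48}Q$, with
\[
Q=1+505\,b+51408\,b^2+1263055\,b^3+1642576\,b^4+551700\,b^5.
\]
At $b=-3/2$, one finds $Q=-21830$, $Q'=324065/2$ and $Q''=-4154877$. Thus
$QQ''>Q'^2$ at this point, which is impossible for a polynomial with only
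real zeroes.

\begin{remark}\rm
The similar question of \cite{Ch} for the polynomials $z_{p,q}$ has a
positive answer, for a classical reason. If $p\leq q$, then
$\sum_k\binom pk\binom qkx^k=(1-x)^pP_p^{(0,q-p)}\big(\frac{1+x}{1-x}\big)$,
and these Jacobi polynomials have all their zeroes in $(-1,1)$.
\end{remark}

\end{document}
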